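\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\G{{\cal G}}
\def\N{{\cal N}}
\def\D{{\cal D}}
\def\h{\mathfrak{h}}
\def\la{\lambda}
\def\ad{\mathop{\rm ad}\nolimits}
\def\Ad{\mathop{\rm Ad}\nolimits}
\def\pf{\par\noindent\textbf{Proof.} }
\def\fin{\hfill$\square$\par\medskip}

\newtheorem{thr}{Theorem}[section]
\theorembodyfont{\sl}
\newtheorem{prop}{Proposition}[section]
\theorembodyfont{\rm}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{\bf Factorizing subalgebras of the current algebra and tops with one additional integral.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Golubchik and Sokolov attached a hierarchy of commuting tops to every subalgebra of $\G((\la))$ complementary to the Taylor series. For $\G=so(3)$ these subalgebras match the classical integrable cases of the Kirchhoff equations. We prove a converse of their construction for all other simple complex Lie algebras. A quadratic Hamiltonian of Kirchhoff type on $\G\ltimes\G$ comes from such a subalgebra if and only if it has one additional local integral, quadratic in the momenta, with a prescribed leading part. The subalgebra is unique up to equivalence. We also show that the equivalence classes of all these subalgebras form a finite-dimensional cone defined by explicit quadratic equations, supplemented by cubic ones for $sl(3)$ and $so(5)$.
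\end{abstract}

\section{Introduction}

Let $\G$ be a simple complex Lie algebra with the Killing form $(\cdot,\cdot)$. This paper deals with vector space decompositions
\begin{equation}\label{decomp}
\G_\la=\G_+\oplus\G_-,\qquad \G_\la=\G((\la)),\quad \G_-=\G[[\la]],
\end{equation}
in which $\G_+$ is a subalgebra. Such a subalgebra is called {\it factorizing} \cite{chered}. I. Golubchik and V. Sokolov \cite{gs} showed that each of them produces commuting hamiltonian Lax equations
$$
L_t=[A,\,L],\qquad A\in\G_+,\qquad L\in{\cal O}_n=\la^{-n}\G_-\cap\G_+^{\perp},
$$
where $\perp$ refers to the form ${\rm res}\,(X,Y)$. For $n=2$ the dynamical variables are two elements $M,\Gamma\in\G$, and the hierarchy begins with a Hamiltonian of {\it Kirchhoff type}
\begin{equation}\label{ham}
H=\frac12(M,M)-(M,R\,\Gamma)-(\Gamma,C\,\Gamma).
\end{equation}
Here $R$ and $C$ are linear operators on $\G$, and $C$ is symmetric. For $\G=so(3)$ the factorizing subalgebras are listed in \cite{sok}, and they correspond to the Kirchhoff, Clebsch and Steklov--Lyapunov tops \cite{gs}. This correspondence is obtained by comparing two explicit lists.

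No such lists exist in higher rank. The factorizing subalgebras are in bijection with the normalized solutions of the generalized (non-skew-symmetric) classical Yang--Baxter equation, see \cite{skr,abedin}. The skew-symmetric solutions are the subject of \cite{bd}. Building on the work of V. Ostapenko \cite{ost}, R. Abedin \cite{abedin} realized every factorizing subalgebra by a sheaf of Lie algebras on a curve of geometric genus at most one. The {\it homogeneous} subalgebras, for which $\la^{-1}\G_+\subset\G_+$, are described by compatible Lie brackets \cite{gs2} or, equivalently, by weak Nijenhuis operators \cite{pan}. Homogeneous subalgebras invariant under a Cartan subalgebra are partly classified in \cite{ams}. These works give neither a finite system of equations for arbitrary factorizing subalgebras nor an intrinsic description of the tops they produce.

We obtain both for every $\G$ of rank at least two. For a linear operator $T$ on $\G$ put
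$$
[a,b]_T=[Ta,b]+[a,Tb]-T[a,b].
$$
For each $a\in\G$ a factorizing subalgebra contains exactly one series
\begin{equation}\label{E}
E(a)=\la^{-1}a+Ra+\la\,Sa+O(\la^2).
\end{equation}
It is proved in Section 3 that the operator $R$ alone determines $\G_+$ up to equivalence, and that a pair $R,S$ occurs in (\ref{E}) if and only if
\begin{equation}\label{I}
\Theta_2(a,b):=[Ra,Rb]-R[a,b]_R+[a,b]_S=0\qquad\mbox{whenever }\ [a,b]=0.
\end{equation}
For $sl(3)$ and $so(5)$ we add the condition
\begin{equation}\label{II}
(a,\Theta_3(a,b))=0\qquad\mbox{whenever }\ [a,b]=0,
\end{equation}
where
$$
\Theta_3(a,b)=[Ra,Sb]+[Sa,Rb]-S[a,b]_R.
$$
The identity $\Theta_2=0$, imposed on {\it all} pairs $a,b$, is the known equation of the homogeneous case \cite{gs2,pan}. Restricting it to commuting pairs thus accounts for all the remaining subalgebras.

The converse of the construction of \cite{gs} is established in Section 4. Suppose that (\ref{ham}) has a single integral whose leading part in $M$ is the Hessian of a higher invariant polynomial of $\G$. It is enough to have this integral for $\Gamma$ in a small open piece of one adjoint orbit. Then $H$ comes from a factorizing subalgebra, and so it has a Lax pair and the whole hierarchy of commuting flows. Up to the natural equivalences, such tops are in one-to-one correspondence with the factorizing subalgebras. Examples are collected in Section 5. We do not enumerate the solutions of (\ref{I}), and we do not count the independent integrals.

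Section 2 contains the cohomological computation behind these results. The obstructions to continuing the series (\ref{E}) lie in non-zero cohomology groups. From a certain order on, these groups vanish if $\G_\la$ is enlarged by the vector fields in $\la$, and a separate argument then shows that the vector fields do not actually appear. The enlargement is suggested by the results of B. Feigin and A. Fialowski on nilpotent subalgebras of affine algebras \cite{ff,fial}. An analogous reduction to a constant tensor is known for dynamical $r$-matrices without spectral parameter \cite{es}.

\section{Cohomology of the standard factorizing subalgebra.}

From now on ${\rm rank}\,\G\ge2$. Put $k_0=4$ for $\G=sl(3),\,so(5)$ and $k_0=3$ otherwise. Let
$$
\N=\la^{-1}\G[\la^{-1}],\qquad \N_1=\la^{-1}\G .
$$
The algebra $\N$ is graded by the powers of $\la$. A map has {\it weight} $k$ if it raises the degree by $k$. Denote by ${\cal A}_j\subset\Lambda^j\G$ the span of the products $a_1\wedge\dots\wedge a_j$ of pairwise commuting elements. We use three known theorems.

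\begin{itemize}
\item {\it Kostant} \cite{kos1,kos2}. The $\G$-module ${\cal A}_j$ is the direct sum of the irreducible modules with the highest weight lines $\Lambda^j{\mathfrak a}$, where ${\mathfrak a}$ runs over the $j$-dimensional abelian ideals of a Borel subalgebra. An exterior $j$-form vanishes on ${\cal A}_j$ iff it lies in the ideal generated by the 2-forms $(x,[\cdot,\cdot])$, $x\in\G$. In particular, ${\cal A}_2$ is the kernel of the commutator $\Lambda^2\G\to\G$.

\item {\it Garland--Lepowsky} \cite{gl}. The homology $H_j(\N)$ is a sum of irreducible $\G$-modules. They are indexed by the elements $w=s_{i_1}\cdots s_{i_j}$ of length $j$ in the affine Weyl group all of whose reduced words begin with $s_0$. The module of $w$ has degree $-m$, where $m$ is the coefficient of $\alpha_0$ in $\alpha_{i_1}+s_{i_1}\alpha_{i_2}+\dots+s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$.

\item {\it Dixmier} \cite{dix}. If a polynomial map $X:\G\to\G$ satisfies $X(a)\in[\G,a]$ for all $a$, then $X(a)=[Y(a),a]$ for a polynomial map $Y$.
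\end{itemize}

\begin{prop}\label{basic}
i) The algebra $\N$ is generated by $\N_1$ with the defining relations $[\la^{-1}a,\la^{-1}b]=0$ for commuting $a,b$. The space $H_2(\N)$ lies in degree $-2$, and $H_3(\N)$ lies in degrees $\ge-k_0$.

ii) The modules ${\cal A}_2$ and ${\cal A}_3$ have no trivial components, and ${\cal A}_2$ has no adjoint component. If $a,b$ are linearly independent elements of a Cartan subalgebra $\h$, then $a\wedge b$ generates ${\cal A}_2$.
\end{prop}

\pf i) Let $\theta$ be the highest root. For a positive root $\beta$ of $\G$ we have $s_0\beta=\beta+\langle\beta,\theta^\vee\rangle\alpha_0$, and $\langle\beta,\theta^\vee\rangle\le1$ unless $\beta=\theta$. Since $\theta$ is not simple, $H_2(\N)$ lies in degree $-2$. Hence the defining relations are quadratic, and they form the space ${\cal A}_2$.

For $w=s_0s_is_j$ we must also consider the root $s_0s_i\alpha_j$. If $j=0$, it contains $\alpha_0$ with the coefficient $\langle\theta,\alpha_i^\vee\rangle-1\le1$. If $j\ne0$, the coefficient is at most 1 unless $s_i\alpha_j=\theta$, in which case it is 2. The last equality is possible only for $sl(3)$ and $so(5)$.

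ii) The highest weights are non-empty sums of positive roots, so they are non-zero. The highest vectors of ${\cal A}_2$ are $e_\theta\wedge e_{\theta'}$, where $\theta'=\theta-\alpha_i$ is a root, and their weights differ from $\theta$. The Weyl group acts irreducibly on $\Lambda^2\h$. Therefore the module generated by $a\wedge b$ contains $h\wedge h'$, where $h,h'\in\h$ are dual to $\theta,\theta'$. Applying $e_\theta e_{\theta'}$ to this element, we get $e_\theta\wedge e_{\theta'}$. \fin

\begin{prop}\label{extend}
Let $c$ be a 2-cocycle of $\N$ with values in a module $V$. Suppose that a linear map $T:\N_1\to V$ satisfies $c(x,y)=x\cdot Ty-y\cdot Tx$ for all commuting $x,y\in\N_1$. Then $T$ extends uniquely to a 1-cochain with $dT=c$. If $V$ is graded and $c,T$ have weight $k$, so does the extension.
\end{prop}

\pf Consider the Lie algebra $\N\oplus V$ with the bracket
$$
[(x,v),(y,w)]=([x,y],\ x\cdot w-y\cdot v-c(x,y)).
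$$
The elements $(x,Tx)$, $x\in\N_1$, satisfy the defining relations of $\N$. They therefore determine a unique homomorphic section $x\mapsto(x,Tx)$, and this means that $dT=c$. The last statement follows by induction on the degree. \fin

Put $u=\la^{-1}$. Let $\G^{ev}$ be the space $\G$ on which $X(u)\in\N$ acts by $\ad X(1)$. The kernel of this action is
$$
{\cal I}=\G\otimes J,\qquad J=p\,\C[u],\quad p=u(u-1).
$$
We have $\N/{\cal I}\cong\G$ and ${\cal I}/[{\cal I},{\cal I}]=\G\otimes J/J^2=\G_{(0)}\oplus\G_{(1)}$, where the two copies of $\G$ correspond to $u=0$ and $u=1$. The algebra $\N/{\cal I}$ acts trivially on $\G_{(0)}$ and by the adjoint representation on $\G_{(1)}$. The formula $\nu(X)=X'(1)$ defines a 1-cocycle $\nu:\N\to\G^{ev}$.

The next statement is known \cite{ll}. We include a short proof.

\begin{prop}\label{quasi}
If $[a,b]_T=0$ for all commuting $a,b$, then $T\in\ad\G+\C\cdot{\rm id}$.
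\end{prop}

\pf By Proposition \ref{extend}, the map $ua\mapsto Ta$ extends to a 1-cocycle $\N\to\G^{ev}$. Since $H^1(\G,\G)=0$, the space $H^1(\N,\G^{ev})$ embeds into ${\rm Hom}_{\N/{\cal I}}(\G_{(0)}\oplus\G_{(1)},\G)=\C$. The coboundaries give $T\in\ad\G$, and $\nu$ gives $T={\rm id}$. \fin

\begin{prop}\label{H2}
$\dim H^2(\N,\G^{ev})\le\dim\G$.
\end{prop}

\pf In the Hochschild--Serre spectral sequence of the ideal ${\cal I}$ the terms $E_2^{2,0}$ and $E_2^{1,1}$ vanish by the Whitehead lemmas. Hence $H^2(\N,\G^{ev})$ embeds into $(H^2({\cal I})\otimes\G)^{\N/{\cal I}}$.

Let $\omega$ be a scalar 2-cocycle on ${\cal I}$ (for similar computations over unital algebras see \cite{nw}). For commuting $a,b$, any $z\in\G$ and $f,g,h\in J$ the cocycle identity reads
\begin{equation}\label{star}
\omega(af,\,[b,z]gh)=\omega(bg,\,[a,z]fh).
\end{equation}
Fix $f,g,h$ and define $T$ by $(Ta,y)=\omega(af,ygh)$. Take $a,b$ in a Cartan subalgebra $\h$ and $z=e_\alpha$. Then (\ref{star}) shows that $(Ta,e_\alpha)=0$ if $\alpha(a)=0$. Thus $(Ta,e_\alpha)$ is proportional to $\alpha(a)$, which means that $[\h,\h]_T=0$. As $\h$ is arbitrary, Propositions \ref{basic} and \ref{quasi} give $T\in\ad\G+\C\cdot{\rm id}$. Consequently,
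$$
\omega(af,yq)=(\sigma(f,q),[a,y])+\tau(f,q)\,(a,y),\qquad f\in J,\quad q\in J^2,
$$
for some bilinear maps $\sigma$ and $\tau$.

Now (\ref{star}) with $a=b$ shows that $\sigma(f,gh)$ is symmetric in $f,g,h$. A polynomial factor can be moved from $g$ to $h$ and, by symmetry, between any two arguments. So $\sigma(f,q)=\sigma_0(fq)$ for a linear map $\sigma_0:J^3\to\G$. Extend $\sigma_0$ linearly to $J$. Changing $\omega$ by the coboundary of the functional $af\mapsto(\sigma_0(f),a)$, we may assume that $\sigma=0$. Then for every constant $x\in\G$ the cocycle $x\cdot\omega$ vanishes on ${\cal I}\times[{\cal I},{\cal I}]$.

Let $Z\subset H^2({\cal I})$ be the image of $\Lambda^2({\cal I}/[{\cal I},{\cal I}])^*$. The algebra $\G[u]/{\cal I}=\G\oplus\G$ acts on $H^2({\cal I})/Z$, and we have shown that its diagonal acts trivially. The kernel of an action is an ideal, so the whole algebra acts trivially. It remains to count the adjoint components of the $\N/{\cal I}$-module $Z$. In
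$$
\Lambda^2\G_{(0)}^*\ \oplus\ (\G_{(0)}^*\otimes\G_{(1)}^*)\ \oplus\ \Lambda^2\G_{(1)}^*
$$
the three summands contain $0$, $\dim\G$ and $1$ such components. The last component consists of the forms $(x,[X'(1),Y'(1)])=\frac12(x,[X,Y]''(1))$, which are coboundaries on ${\cal I}$. \fin

Let us extend the current algebra by vector fields:
$$
\D=\bigoplus_{j\in\mathbb Z}\D_j,\qquad \D_j=\la^j\G\oplus\C\,\la^{j+1}\partial,\qquad \partial=\frac{d}{d\la}.
$$
A subscript $k$ will indicate the cohomology of the cochains of weight $k$.

\begin{thr}\label{vanish}
$H^2(\N,\D)_k=0$ for all $k$, and $H^2(\N,\D/\N)_k=0$ for $k\ge k_0$.
\end{thr}

\pf Identify each $\D_j$ with $\G\oplus\C$. A cochain of weight $k$ becomes a pair $(c,\psi)$, where $c$ takes values in $\G^{ev}$ and $\psi$ is scalar. Since $[\la^{-m}a,\la^{j+1}\partial]=m\la^{j-m}a$, the differential is
$$
d(c,\psi)=(dc+\nu\wedge\psi,\ d\psi).
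$$
Let $(c,\psi)$ be a 2-cocycle. By Proposition \ref{basic} we may subtract a coboundary and assume that $\psi$ is supported on $\N_1\times\N_1$. Evaluate $dc+\nu\wedge\psi=0$ on $ua,\,ub,\,u^2a$, where $a,b$ lie in a Cartan subalgebra $\h$. The first term belongs to $[\h,\G]$, and the second equals $2\psi(ua,ub)\,a\in\h$. Hence $\psi(ua,ub)=0$. It follows that $\psi$ vanishes on ${\cal A}_2$ and is a coboundary. So we may assume that $\psi=0$.

Let $\ell$ be a functional on $\N$ vanishing on $[\N,\N]$. Then $(\nu\wedge\ell,0)=d(0,\ell)$. If $\ell\ne0$, choose a semisimple $a$ with $\ell(ua)\ne0$. On the pair $u^2a,\,ua$ the cocycle $\nu\wedge\ell$ equals $2\ell(ua)a$, whereas the value of any $\G^{ev}$-valued coboundary lies in $[a,\G]$. Thus $\ell\mapsto\nu\wedge\ell$ embeds $\G^*$ into $H^2(\N,\G^{ev})$. By Proposition \ref{H2} this map is onto, and therefore $(c,0)$ is a coboundary.

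By the long exact sequence, $H^2(\N,\D/\N)_k$ now embeds into $H^3(\N,\N)_k$. The minimal graded free resolution of the trivial module has the terms $U(\N)\otimes H_j(\N)$. Hence $H^3(\N,\N)_k$ is a subquotient of the space of maps $H_3(\N)\to\N$ of weight $k$. For $k\ge k_0$ this space is zero, because $\N$ has only negative degrees. \fin

For $sl(3)$ and $so(5)$ the weight 3 will be handled by the following statement.

\begin{prop}\label{three}
Let $\Theta:{\cal A}_2\to\G$ be a linear map such that
$$
(a,\Theta(a,b))=0,\qquad [a,\Theta(b,c)]+[b,\Theta(c,a)]+[c,\Theta(a,b)]=0
$$
for all pairwise commuting $a,b,c$. Then $\Theta(a,b)=[a,b]_T$ for some operator $T$.
\end{prop}

\pf Extend $\Theta$ linearly to $\Lambda^2\G$ and define a quadratic map $X$ by $(X(a),b)=(a,\Theta(a,b))$. The vector $X(a)$ is orthogonal to the centralizer of $a$. By Dixmier's theorem and homogeneity, $X(a)=[Ka,a]$ with a linear $K$. Subtract $K^t[a,b]$ from the extension, where $t$ denotes transposition with respect to the Killing form. After that the form $\vartheta(a,b,c)=(\Theta(a,b),c)$ is totally skew-symmetric.

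The second hypothesis says that $\vartheta$ vanishes on $\G\cdot{\cal A}_3$, which equals ${\cal A}_3$ by Proposition \ref{basic}. Kostant's theorem gives
$$
\vartheta(a,b,c)=(Ta,[b,c])+(Tb,[c,a])+(Tc,[a,b])
$$
for some $T$. For commuting $a,b$ the right hand side is $([a,b]_T,c)$. \fin

\section{Factorizing subalgebras and constant operators.}

Let $\widehat\D=\G_\la\rtimes\C((\la))\partial$ be the completion of $\D$. The {\it leading term} of a non-zero element of $\widehat\D$ is its homogeneous component of the lowest degree. The next proposition allows us to return from $\widehat\D$ to $\G_\la$. The use of scalar multipliers in its proof goes back to \cite{ost} (see also \cite{abedin}).

\begin{prop}\label{novf}
Let $W$ be a subalgebra of $\G_\la\rtimes\la^3\C[[\la]]\partial$ whose leading terms are precisely the non-zero homogeneous elements of $\N$. Then $W$ is a factorizing subalgebra of $\G_\la$.
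\end{prop}

\pf It suffices to show that the ideal $W_0=W\cap\G_\la$ coincides with $W$.

First, $W_0\ne0$. Indeed, vector fields on the line satisfy the identity
\begin{equation}\label{st}
\sum_{\pi\in S_4}{\rm sgn}(\pi)\,[x_{\pi(1)},[x_{\pi(2)},[x_{\pi(3)},[x_{\pi(4)},y]]]]=0.
\end{equation}
The reason is that each monomial on the left contains four derivatives, while skew-symmetry in four functions requires at least $0+1+2+3$ of them. If $W_0=0$, then (\ref{st}) holds in $W$ and, by passing to the leading terms, in $\G$. But for $x_1,x_2,y$ in a Cartan subalgebra and $x_3=e_\alpha$, $x_4=e_\beta$ the sum equals
$$
\big(\alpha(x_1)\beta(x_2)-\alpha(x_2)\beta(x_1)\big)\big(\beta(y)-\alpha(y)\big)[e_\alpha,e_\beta].
$$
This is not identically zero when $\alpha+\beta$ is a root.

The leading terms of $W_0$ thus span a non-zero graded ideal of $\N$. Let $\la^{-j}x\ne0$ belong to it. Since $\G=[\G,\G]$, the spans of the commutators $[a_1,[\dots[a_i,x]\dots]]$ increase with $i\ge1$. Since $\G$ is simple, they eventually coincide with $\G$. So the ideal contains $\la^{-m}\G$ for all $m$ greater than some $m_0$.

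Put ${\cal M}=\{f\in\C((\la))\ |\ fW_0\subset W_0\}$. This set contains no non-zero $f\in\la\C[[\la]]$, for otherwise $W_0$ would contain a non-zero Taylor series. On the other hand, it contains series with poles of all sufficiently large orders. To see this, take a multilinear central polynomial of the matrix algebra ${\rm End}\,\G$, that is, a non-commutative polynomial whose values are scalar and not all zero. It exists by \cite{form} and linearization. By Burnside's theorem the products of operators $\ad a$ span ${\rm End}\,\G$. Substituting suitable products, we obtain a non-zero scalar which is multilinear in $\ad a_1,\dots,\ad a_s$. Replace each $a_i$ by an element of $W_0$ with the leading term $\la^{-m_i}a_i$, $m_i>m_0$. The result is a scalar series which preserves $W_0$ and has a pole of order $m_1+\dots+m_s$.

Suppose that some $X\in W$ has the vector field part $v=(c\la^{q+1}+\cdots)\partial$, where $c\ne0$ and $q\ge2$. For $f\in{\cal M}$ and $Y\in W_0$ we have
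$$
v(f)Y=[X,fY]-f[X,Y]\in W_0.
$$
Hence $v({\cal M})\subset{\cal M}$. Choose $f\in{\cal M}$ with a pole of order $m$ not divisible by $q$. Then $v^j(f)$ begins with a non-zero multiple of $\la^{jq-m}$ for every $j$. For $jq>m$ this is a contradiction. \fin

We call two factorizing subalgebras {\it equivalent} (cf. \cite{sokrev}) if they are related by an automorphism $\exp\ad Y$ with $Y\in\prod_{j\ge1}\D_j$. These automorphisms are the compositions of the changes of parameter $\la\to\la+O(\la^2)$ and the gauge transformations $\exp\ad X$, $X\in\la\G_-$.

\begin{thr}\label{main1}
Let $\G$ be a simple complex Lie algebra of rank at least two.
\begin{itemize}
\item[i)] Operators $R,S$ are the coefficients in (\ref{E}) for some factorizing subalgebra iff they satisfy (\ref{I}) and (\ref{II}). If $\G$ is not $sl(3)$ or $so(5)$, then (\ref{II}) follows from (\ref{I}).
\item[ii)] Two factorizing subalgebras with the coefficients $R$ and $\tilde R$ are equivalent iff $\tilde R-R\in\ad\G+\C\cdot{\rm id}$.
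\end{itemize}
\end{thr}

\pf i) An element of $\G_+$ is determined by its polar part. Therefore
\begin{equation}\label{rel}
[E(a),E(b)]=E([a,b]_R)\qquad\mbox{whenever }\ [a,b]=0.
\end{equation}
The constant term of this relation is (\ref{I}). The coefficient of $\la$ gives $\Theta_3(a,b)=-[a,b]_T$, where $T$ is the next coefficient of $E$. This implies (\ref{II}).

Conversely, assume (\ref{I}), and assume also (\ref{II}) if $k_0=4$. We construct linear maps
$$
\Phi=\sum_{k\ge0}\Phi_k:\N\to\widehat\D,\qquad \mu=\sum_{k\ge0}\mu_k:\Lambda^2\N\to\N
$$
such that
$$
c(x,y):=[\Phi x,\Phi y]-\Phi\mu(x,y)=0.
$$
Here $\Phi_k$ and $\mu_k$ have weight $k$, $\Phi_0$ is the inclusion and $\mu_0$ is the commutator. The second sum is finite on each pair of elements.

Suppose that the terms of weights less than $k$ have been chosen so that, for the truncated sums, $c=c_k+c_{k+1}+\cdots$. The Jacobi identity in $\widehat\D$ gives
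$$
\sum_{\rm cyclic}\Big(\Phi\mu(x,\mu(y,z))+c(x,\mu(y,z))+[\Phi x,c(y,z)]\Big)=0.
$$
It follows that the cyclic sum of $\mu(x,\mu(y,z))$ has no terms of weight less than $k$, and that its term of weight $k$ is $-dc_k$. Hence $c_k$ is a cocycle modulo $\N$. Adding $\Phi_k$ and $\mu_k$ replaces $c_k$ by $c_k+d\Phi_k-\mu_k$. So the $k$-th step can be made if $c_k$ is a coboundary modulo $\N$. For $k\ge k_0$ this holds by Theorem \ref{vanish}.

For $k<k_0$ we use Proposition \ref{extend} with $V=\D/\N$. It is enough to choose $\Phi_k$ on $\N_1$ so that $c_k+d\Phi_k$ takes values in $\N$ on the pairs $\la^{-1}a,\la^{-1}b$ with $[a,b]=0$. The values below are taken on these pairs, where $\mu_j=0$ for $j\ge2$ by degree.

For $k=1$ we have $c_1=0$, and we take $\Phi_1(\la^{-1}a)=Ra$. Then $\mu_1=d\Phi_1=\la^{-1}[a,b]_R$.

For $k=2$ we have $c_2=[Ra,Rb]-R[a,b]_R$. By (\ref{I}) we can take $\Phi_2(\la^{-1}a)=\la Sa$.

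For $k=3$ and $k_0=4$ we have $c_3=\la\,\Theta_3(a,b)$. The first hypothesis of Proposition \ref{three} is (\ref{II}). The second one is the cocycle condition for $c_3$ on three commuting elements of $\N_1$. Thus $\Theta_3(a,b)=[a,b]_T$, and we take $\Phi_3(\la^{-1}a)=-\la^2Ta$.

We obtain a subalgebra $W=\Phi(\N)$ of $\widehat\D$ whose leading terms are the non-zero homogeneous elements of $\N$. By induction on the pole order, $W$ is generated by the elements
$$
\Phi(\la^{-1}a)\in\la^{-1}a+Ra+\la Sa+\prod_{j\ge2}\D_j .
$$
Their vector field parts belong to $\la^3\C[[\la]]\partial$. By Proposition \ref{novf}, $W$ is the required factorizing subalgebra.

ii) Let $Y$ have the leading term $\la^kx+\kappa\la^{k+1}\partial$, $k\ge1$. Then $\exp\ad Y$ adds $\ad x-\kappa$ to the coefficient of $\la^{k-1}$ in $E$ and preserves the preceding coefficients. This proves the necessity and reduces the sufficiency to the case $\tilde R=R$.

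Let $\tilde E-E=\la^{k-1}T+\cdots$ with $k\ge2$. Subtract the two relations (\ref{rel}) and take the coefficient of $\la^{k-2}$. We get $[a,b]_T=0$ for commuting $a,b$. By Proposition \ref{quasi}, $T=\ad x-\kappa$, so this term is removed by an automorphism as above. The product of the successive automorphisms converges $\la$-adically and takes $E$ to $\tilde E$. It remains to note that $E(\G)$ generates $\G_+$. \fin

\begin{rem}
Equation (\ref{I}) is linear in $S$ with coefficients independent of $R$. Eliminating $S$, we get homogeneous quadratic equations for $R$. On their solutions $S$ can be chosen as a quadratic function of $R$, and then (\ref{II}) becomes cubic. The choice is immaterial, since any two differ by an element of $\ad\G+\C\cdot{\rm id}$, which is absorbed by an equivalence. Thus the equivalence classes of factorizing subalgebras are the points of an algebraic cone in
$$
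{\rm End}\,\G\,/\,(\ad\G+\C\cdot{\rm id}).
$$
In terms of the generalized $r$-matrix $r(x,y)=\Omega/(x-y)+r_0(x,y)$, where $\Omega$ is the Casimir tensor, $R$ is the constant tensor $r_0(0,0)$.
\end{rem}

\section{Tops with one additional integral.}

We identify the dual space of $\G[\varepsilon]/(\varepsilon^2)$ with the space of pairs $(M,\Gamma)$. Its linear Poisson bracket is
$$
\{F,G\}=(M,[F_M,G_M])+(\Gamma,[F_M,G_\Gamma]+[F_\Gamma,G_M]),
$$
where the subscripts denote gradients. For $\G=so(3)$ this is the bracket of $e(3)$. With the convention $F_t=\{H,F\}$ the Hamiltonian (\ref{ham}) gives
\begin{equation}\label{motion}
\Gamma_t=[\Gamma,\,M-R\Gamma],\qquad M_t=[R\Gamma,\,M]-[\Gamma,\,R^tM+2C\Gamma].
\end{equation}

Let $\G_+$ be a factorizing subalgebra. An element of ${\cal O}_2$ is determined by its polar part, and its orthogonality to the series (\ref{E}) gives
\begin{equation}\label{L}
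L=\la^{-2}\Gamma+\la^{-1}M+Q+O(\la),\qquad Q=-R^tM-S^t\Gamma.
\end{equation}
The function $\frac12\,{\rm res}\,\la(L,L)$ has the form (\ref{ham}) with
\begin{equation}\label{CS}
2C=S+S^t .
\end{equation}
We call it {\it the top of} $\G_+$. Its equations of motion are equivalent to $L_t=[E(\Gamma),L]$, and it belongs to the commuting family constructed in \cite{gs}.

Now let $R$ and $C$ be arbitrary. Take any $S$ satisfying (\ref{CS}) and define $Q$ by (\ref{L}). For an invariant polynomial $P$ on $\G$ put
$$
H_P=\frac12\,d^2P_\Gamma(M,M)+(B,Q),\qquad B={\rm grad}\,P(\Gamma).
$$
This is the coefficient of $\la^2$ in $P(\Gamma+\la M+\la^2Q)$. Recall that $[\Gamma,B]=0$, and that for a regular semisimple $\Gamma$ the vectors $B$ fill the Cartan subalgebra containing $\Gamma$ as $P$ varies.

\begin{prop}\label{deriv}
Along the flow (\ref{motion}) we have $(B,M)_t=0$ and
\begin{equation}\label{HPt}
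(H_P)_t=(M,\Theta_2(\Gamma,B))+(\Gamma,\Theta_3(\Gamma,B)).
\end{equation}
\end{prop}

\pf Put $\bar L=\Gamma+\la M+\la^2Q$ and $\bar A=\la^{-1}\Gamma+R\Gamma+\la S\Gamma$. Equations (\ref{motion}) can be written as
$$
\Gamma_t=[\Gamma,M]+[R\Gamma,\Gamma],\qquad M_t=[\Gamma,Q]+[R\Gamma,M]+[S\Gamma,\Gamma].
$$
Therefore
$$
\bar L_t-[\bar A,\bar L]=\la^2\big(Q_t-[R\Gamma,Q]-[S\Gamma,M]\big)+O(\la^3).
$$
The scalar product of the left hand side with ${\rm grad}\,P(\bar L)$ is $P(\bar L)_t$. The coefficient of $\la$ gives the first statement. The coefficient of $\la^2$ gives
\begin{align*}
(H_P)_t&=-(RB,M_t)-(SB,\Gamma_t)-(B,[R\Gamma,Q]+[S\Gamma,M])\\
&=(Q,[\Gamma,B]_R)+(M,[R\Gamma,RB]+[\Gamma,B]_S)+(\Gamma,[R\Gamma,SB]+[S\Gamma,RB]).
\end{align*}
Substituting $Q$, we arrive at (\ref{HPt}). \fin

Fix a regular semisimple adjoint orbit $\Sigma\subset\G$ and an invariant polynomial $P$ such that $B$ is not proportional to $\Gamma$ on $\Sigma$. For $\G=sl(3)$ we also require $\det\Gamma\ne0$ on $\Sigma$. For instance, in $sl(n)$ one can take $P={\rm tr}\,\Gamma^3$ and a generic orbit. The flow (\ref{motion}) preserves the set of pairs with $\Gamma\in\Sigma$ and arbitrary $M\in\G$.

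\begin{thr}\label{main2}
Let $\G$ be a simple complex Lie algebra of rank at least two. The following properties of the Hamiltonian (\ref{ham}) are equivalent.
\begin{itemize}
\item[i)] There are holomorphic functions $v$ and $U$ on a non-empty open subset of $\Sigma$, with values in $\G$ and $\C$, such that
\begin{equation}\label{F}
F=\frac12\,d^2P_\Gamma(M,M)+(v(\Gamma),M)+U(\Gamma)
\end{equation}
satisfies $F_t=0$ for all $\Gamma$ in this subset and all $M\in\G$.
\item[ii)] There is an operator $S$ satisfying (\ref{CS}), (\ref{I}) and (\ref{II}).
\item[iii)] $H$ is the top of a factorizing subalgebra.
\end{itemize}
\end{thr}

\pf Properties ii) and iii) are equivalent by Theorem \ref{main1}. They imply i) with $F=H_P$ by Proposition \ref{deriv}. Let us derive ii) from i).

We may assume that the open subset is connected. Take $S=C$ for the moment and, changing $v$ and $U$, write $F=H_P+(v,M)+U$. For $x\in\G$ let $X_x$ be the derivative along the vector field $[x,\Gamma]$ on $\Sigma$. Then $[X_x,X_y]=-X_{[x,y]}$, and $\varphi_t=X_{R\Gamma-M}\,\varphi$ for any function $\varphi(\Gamma)$. We split the equation $F_t=0$ according to the degree in $M$.

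{\it Degree two.} We get $(X_Mv,M)=0$ for all $M$. Write $\Gamma=\Ad_g\Gamma_0$ and consider the local vector field $v(\Ad_g\Gamma_0)\,g$ on the adjoint group. Its scalar product with the velocity is constant along every geodesic $\exp(tM)g$. So it is a Killing field of the bi-invariant metric.

A Killing field is determined by its 1-jet at a point. If it vanishes there, its linear part $T$ is skew-symmetric and annihilates the curvature tensor, which is proportional to $[[a,b],c]$. Then $[a,b]_T=0$ for commuting $a,b$, and $T\in\ad\G$ by Proposition \ref{quasi}. Thus the space of Killing fields has dimension at most $2\dim\G$, and it is spanned by the right-invariant and the left-invariant fields. Hence
$$
v=\xi+\Ad_g\eta
$$
with constant $\xi,\eta\in\G$. Since $v$ depends only on $\Gamma$, the element $\eta$ commutes with $\Gamma_0$. Therefore $\Ad_g\eta$ is the value at $\Gamma$ of the gradient of an invariant polynomial, and $(\Ad_g\eta,M)$ is an integral by Proposition \ref{deriv}. Subtracting it, we may assume that $v=\xi$.

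{\it Degree one.} By (\ref{motion}) and (\ref{HPt}),
\begin{equation}\label{one}
X_xU=(x,\ \Theta_2(\Gamma,B)+K\Gamma),\qquad K=[\ad\xi,\,R],
\end{equation}
for all $x\in\G$. Consider the module $V={\cal A}_2\oplus\G$ and define $\gamma_x\in V^*$ by
$$
\gamma_x(a\wedge b,\,z)=(x,\ \Theta_2(a,b)+Kz).
$$
The right hand side of (\ref{one}) is $\gamma_x(w)$, where $w=(\Gamma\wedge B,\,\Gamma)$ depends equivariantly on $\Gamma$. The compatibility condition for (\ref{one}) is
$$
\gamma_x(y\cdot w)-\gamma_y(x\cdot w)=\gamma_{[x,y]}(w).
$$
The vectors $w$ span a submodule of $V$. By Proposition \ref{basic}, it projects onto both summands, and these have no common components. So the vectors $w$ span $V$, and $\gamma$ is a 1-cocycle of $\G$ with values in $V^*$.

By the Whitehead lemma, $\gamma_x(w)=\sigma(x\cdot w)$ for some $\sigma\in V^*$ and all $w\in V$. Write $\sigma(a\wedge b,z)=(S_1a,b)+(\zeta,z)$ with a skew-symmetric $S_1$. Then
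\begin{equation}\label{S1}
\Theta_2(a,b)=-[a,b]_{S_1}\quad\mbox{for commuting }a,b,\qquad (x,Kz)=(\zeta,[x,z]).
\end{equation}
Hence $S=C+S_1$ satisfies (\ref{CS}) and (\ref{I}). By Theorem \ref{main1}, this completes the proof unless $\G$ is $sl(3)$ or $so(5)$.

{\it Degree zero.} Let $\G$ be one of these two algebras. We pass to the new operator $S$, which changes only $U$ in the expression $F=H_P+(\xi,M)+U$. Now $\Theta_2=0$ on commuting pairs, and (\ref{one}), (\ref{S1}) give $U=(\zeta,\Gamma)+{\rm const}$. The remaining part of the equation $F_t=0$ is
$$
(\Gamma,\Theta_3(\Gamma,B))=q(\Gamma),\qquad q(\Gamma)=2(\xi,[\Gamma,C\Gamma])-(\zeta,[R\Gamma,\Gamma]).
$$
By analyticity it holds on all of $\Sigma$. We need only the fact that $q$ is a quadratic form.

Take any Cartan subalgebra $\h$ and $a\in\Sigma\cap\h$. Put $b={\rm grad}\,P(a)$ and $l(x)=(x,\Theta_3(a,b))$ for $x\in\h$. Since $\dim\h=2$, every element $s$ of the Weyl group multiplies $a\wedge b$ by $\det s$. Therefore
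\begin{equation}\label{weyl}
\det s\cdot l(sa)=q(sa).
\end{equation}
For $so(5)$ we can replace $s$ by $-s$. This changes the sign of the left hand side only, so $l=0$.

For $sl(3)$ write $l=\sum l_ix_i$ and $q|_\h=\sum q_ix_i^2$, where $x_i$ are the eigenvalues of $x$ and $\sum l_i=0$. Let $x$ be a cyclic permutation of $a$, and let $\{i,j,k\}=\{1,2,3\}$. Subtract the relations (\ref{weyl}) for $x$ and for its image under the transposition $(jk)$. This gives
$$
3\,l_i\,x_i=-(q_j-q_k)\,x_i\,(x_j-x_k).
$$
Divide by $x_i\ne0$ and sum over the three cyclic permutations $x$ of $a$. We get $l_i=0$.

In both cases (\ref{II}) holds for all pairs lying in a Cartan subalgebra. Such pairs are dense in the set of all commuting pairs \cite{rich}, and ii) follows. \fin

Call two Hamiltonians (\ref{ham}) {\it equivalent} if they differ by a Poisson substitution $M\to M+[x,\Gamma]$ with constant $x\in\G$ and by a linear combination of the Casimir functions $(M,\Gamma)$ and $(\Gamma,\Gamma)$.

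\begin{thr}\label{bij}
The passage from a factorizing subalgebra to its top is a bijection between the equivalence classes of factorizing subalgebras and the equivalence classes of Hamiltonians (\ref{ham}) having an integral (\ref{F}). For such a Hamiltonian the operator $R$ determines $C$ up to a scalar summand.
\end{thr}

\pf By Proposition \ref{quasi}, equation (\ref{I}) determines $S$ modulo $\ad\G+\C\cdot{\rm id}$. Together with (\ref{CS}) this proves the last statement. The equivalences of Hamiltonians preserve the existence of an integral (\ref{F}), and they shift $R$ by arbitrary elements of $\ad\G+\C\cdot{\rm id}$. So the class of such a Hamiltonian is described exactly by $R$ modulo this space. By Theorem \ref{main1} the same is true for the subalgebras. By Theorem \ref{main2} the same operators $R$ occur on both sides. \fin

\section{Examples.}

\begin{ex}
For $\G=so(n)$, $n\ge5$, and a diagonal matrix $V$, the series
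$$
E(a)=\la^{-1}(1+\la V)^{1/2}\,a\,(1+\la V)^{1/2}
$$
generate a homogeneous subalgebra \cite{gs}. Expanding them, we find
$$
Ra=\frac12(Va+aV),\qquad Sa=Ca=-\frac18[V,[V,a]].
$$
The corresponding top is the $so(n)$ version of the Steklov--Lyapunov case. By Theorem \ref{bij}, up to a Casimir function no other quadratic potential admits an integral (\ref{F}) with this $R$.
\end{ex}

\begin{ex}
Suppose that $[Ra,Rb]=R[a,b]_R$ for commuting $a,b$. Then (\ref{I}) and (\ref{II}) hold with $S=0$, so $\frac12(M,M)-(M,R\Gamma)$ is the top of a factorizing subalgebra. This covers the Nijenhuis operators and the solutions of the constant modified Yang--Baxter equation.

It also covers any operator $R$ on a Cartan subalgebra, extended by zero to the root spaces. (Shifts of $r$-matrices by constant Cartan tensors are known from the work of T. Skrypnyk.) For this $R$ and arbitrary $a,b$ we have $[Ra,Rb]-R[a,b]_R=R^2[a,b]$. On the triples $e_\alpha,e_{-\alpha},e_\beta$ with $\beta\ne\pm\alpha$ the cocycle condition for this expression reads $\beta(R^2[e_\alpha,e_{-\alpha}])=0$, which forces $R^2=0$. So for $R^2\ne0$ there is no $S$ with $\Theta_2=0$ on all pairs, and the restriction to commuting pairs in (\ref{I}) is essential.
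\end{ex}

\begin{ex}\label{clebsch}
Let $R=0$. By Theorem \ref{main1} the subalgebra is equivalent to $\N$. By Theorem \ref{bij}, a Hamiltonian $\frac12(M,M)-(\Gamma,C\Gamma)$ has an integral (\ref{F}) only if $C$ is scalar. For $so(3)$, in contrast, the elliptic subalgebra that yields the Clebsch top has $R=0$ (see \cite{gs}, Section 4). Thus the assumption on the rank cannot be dropped, and in higher rank the construction produces no analogue of the Clebsch top without mixed terms.
\end{ex}

\begin{ex}
The form of the leading term in (\ref{F}) matters. Take $\G=sl(n)$, $n\ge3$, with the trace form, and let
$$
H=\frac12\,{\rm tr}\,M^2+{\rm tr}\,(c\,\Gamma^2),\qquad 0\ne c\in sl(n).
$$
The equations of motion imply $(\Gamma^2)_t=[\Gamma^2,M]$ and $M_t=[\Gamma^2,c]$. This is the generalized Lagrange top in the variables $M,\Gamma^2$, and the spectral invariants of $\Gamma^2+\la M+\la^2c$ are integrals. Nevertheless, by Example \ref{clebsch}, $H$ is not the top of a factorizing subalgebra.
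\end{ex}

\end{document}
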